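\documentclass[aps,prb,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\vs}{\mathbf{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Discontinuous transition and spin freezing in a geometrically frustrated Heisenberg antiferromagnet with weak disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the classical Heisenberg antiferromagnet on a random network of corner-sharing tetrahedra, with Gaussian exchange variations whose width $\Delta$ is much smaller than the mean exchange. We prove that the spin liquid survives above a temperature proportional to $\Delta$, and that the spins freeze below another such temperature. Mean-field replica theory predicts that the liquid ends in a conventional, continuous spin glass transition at $\sqrt{4/3}\,\Delta$. We prove that on this network it instead ends discontinuously, at a temperature above $\sqrt{8/3}\,\Delta$, and that the distribution of spin directions is already anisotropic at the predicted transition. The cause is competition from collinear states, which cost an entropy of at most $\ln(4/3)$ per tetrahedron. The same mechanism orders the system at an arbitrarily low density of defect tetrahedra.
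\end{abstract}

\maketitle

\section{Introduction}

Classical antiferromagnets built from corner-sharing tetrahedra have macroscopically degenerate ground states. For Heisenberg spins on the pyrochlore lattice, thermal fluctuations are believed not to select among these states, so that the model remains a spin liquid at all temperatures.\cite{MC} Many frustrated materials nevertheless freeze far below the scale $J$ of their exchange. Small random variations in the exchange are a natural explanation.\cite{BC,SC}

Andreanov, Chalker, Saunders and Sherrington\cite{ACSS} analysed this mechanism for variations of root mean square size $\Delta\ll J$. Expanding the replicated free energy to third order in the overlap, they found a continuous transition of the conventional spin glass type. Their mean-field temperature for Heisenberg spins is $\sqrt{12}\,\Delta/3=\sqrt{4/3}\,\Delta$. Later and larger simulations at $\Delta/J\approx0.06$ support a continuous transition.\cite{Tam} Collinear correlations have been seen in this model, but only at short range.\cite{BC} Long-range collinear order has been found when a biquadratic\cite{SPM,STM} or second-neighbour\cite{CMT} interaction is added. We know of no proof, in any geometry, that weak exchange disorder alone causes a transition in the Heisenberg model.

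Here we treat the problem rigorously on a random network of tetrahedra. This has the local structure of the pyrochlore lattice but almost no short loops, and so is the setting in which mean-field theory should work best. We confirm that arbitrarily weak disorder destroys the liquid and freezes the spins, at temperatures proportional to $\Delta$. The transition out of the liquid, however, is discontinuous, and occurs at more than $\sqrt2$ times the predicted temperature.

The reason is that collinearity is marginal for Heisenberg spins.\cite{MC} Confining all spins to an arbitrarily small neighbourhood of one axis costs only a finite entropy per tetrahedron. Disorder repays this cost while the liquid is still locally stable, and an expansion in small overlap cannot detect this. To control the entropy we identify it with a sharp inequality of Fourier analysis.\cite{Foschi,CS}

Section \ref{replica} states the results and establishes the stability of the liquid. Section \ref{collinear} treats the collinear states, Sec.~\ref{transition} the transition, and Sec.~\ref{freezing} spin freezing. Dilute disorder is considered in Sec.~\ref{dilute}, and Sec.~\ref{conclusions} sets out what remains open.

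\section{Replica Theory}
\label{replica}

\subsection{Model and results}

Take $n$ up and $n$ down tetrahedra, and join the $N=4n$ corners of the first set to those of the second by a uniformly random bijection. Each site carries a unit vector $\vs_i$, integrated with the uniform probability measure $\sigma$. Each bond has exchange $J+\delta J_{ij}$, where the $\delta J_{ij}$ are independent Gaussians of mean zero and variance $\Delta^2$. We write $\E$ for the average over networks and couplings, and set
\[
K=J/T,\qquad v=8\Delta^2/T^2 .
\]
Up to a factor independent of the spins, tetrahedron $t$ has Boltzmann weight
\begin{equation}
W_t=G_K(\mathbf L_t)\exp\Big[-\frac1T\sum_{ij\in t}\delta J_{ij}(1+\vs_i\cdot\vs_j)\Big].
\end{equation}
Here $\mathbf L_t$ is its total spin and $G_K$ is the Gaussian density with variance $1/K$ per component. Let $Z=\int\prod_tW_t$ and $\kappa_t=\sum_{ij\in t}|\delta J_{ij}|/T$. Define
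\[
z_t=\int W_t,\qquad \psi_t=\frac{W_t}{z_t},\qquad \hat Z=\frac{Z}{\prod_tz_t},\qquad \phi_n=\frac{\E\ln\hat Z}{2n}.
\]
The Bethe free energy of the liquid corresponds to $\phi_n=0$.

We use three order parameters.
\begin{itemize}
\item The anisotropy $A$ is the Wasserstein (transport) distance from $\sigma$ of the empirical distribution of the $\vs_i$.
\item For two replicas, $Q$ is the same distance from $\sigma\otimes\sigma$ of the empirical distribution of the pairs $(\vs_i,\vs_i')$. It tends to zero exactly when all uniform multipole moments and all replica overlaps do.
\item The Edwards--Anderson parameter, with all odd harmonics included, is $q=N^{-2}\sum_{ij}\langle\sinh(\vs_i\cdot\vs_j)\rangle^2$. It detects the freezing of any multipole that is odd under time reversal.
\end{itemize}

\medskip\noindent\textbf{Theorem.} \emph{There are positive constants $R,K_0,C_\pm,q_0$ such that the following hold as $n\to\infty$, whenever $J\ge R\Delta$.}

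(i) \emph{There is a temperature $T^*$, with $\sqrt{8/3}\,\Delta<T^*\le C_+\Delta$, such that $\phi_n\to0$ and $Q\to0$ in probability for $T^*<T\le J/K_0$.}

(ii) \emph{At $T^*$ the liquid coexists with a state of finite $Q$, across an extensive barrier. Precisely, let $I(\mathcal A)=\limsup N^{-1}\E\ln\langle 1_{\mathcal A}\rangle$. There is $\delta>0$ such that, for every $0<\delta'<\delta$,}
\[
I(Q\le\delta')=0,\qquad I(\delta'\le Q\le\delta)<0,\qquad I(Q\ge\delta)=0 .
\]

(iii) \emph{For $\Delta\le T\le\sqrt{8/3}\,\Delta$ we have $\liminf\phi_n\ge0.006$, and $A$ exceeds a positive constant with probability tending to one.}

(iv) \emph{For $T\le C_-\Delta$ we have $\liminf\E q\ge q_0$.}
\medskip

The value of $\delta$ and the constant in (iii) may depend on $J/\Delta$.

As $K\to\infty$ a tetrahedron closes, meaning that $\mathbf L=0$. Its shape is then described by
\[
c_k=\vs_1\cdot\vs_{k+1}=2p_k-1\qquad(k=1,2,3),
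\]
and opposite bonds have equal scalar products. We have $\sigma*\sigma(\mathbf x)=1/(8\pi|\mathbf x|)$ for $|\mathbf x|<2$. It follows that $\delta(\mathbf L)\,d\sigma^4$ has mass $1/8\pi$, and that under it $p_k=u_k^2$ with $u$ a uniform unit vector. The disorder factor becomes $e^{h\cdot p}$, where $h_k$ is $-2/T$ times the sum of $\delta J$ on the $k$th pair of opposite bonds. The $h_k$ are independent with variance $v$, and
\begin{equation}
\E\ln z_t\to-\ln8\pi+\E\ln\zeta(h),\qquad \zeta(h)=\int e^{h\cdot p}\,d\sigma(u).
\label{liquid}
\end{equation}

Let $\langle\cdot\rangle_h$ denote the average over $u$ with weight $e^{h\cdot p}/\zeta$. Put $\xi=\sum_k(p_k-\frac13)^2\le\frac23$. For Legendre polynomials $P_\ell$, direct integration gives
\begin{equation}
\langle\xi\rangle_0=\tfrac4{15},\qquad\langle\xi^2\rangle_0=\tfrac{32}{315},\qquad\langle P_\ell(c_1)\rangle_0=\frac{(-1)^\ell}{2\ell+1}.
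\label{clean}
\end{equation}
A common shift of the $h_k$ affects neither $\langle\cdot\rangle_h$ nor $\E\ln\zeta$. When computing these we project $h$ onto the plane $\sum_kh_k=0$, and then
\begin{equation}
\E\,e^{h\cdot p-\theta|h|^2/2v}=\frac1{1+\theta}\exp\frac{v\xi}{2(1+\theta)} .
\label{gauss}
\end{equation}

\subsection{Moments of the partition function}
\label{moments}

Divide the sphere into small cells and replace each weight by its average over products of cells. This changes $\ln Z$ by at most the mesh size times $O(\sum_t(K+\kappa_t))$. We write $o(n)$ for terms whose ratio to $n$ vanishes when first $n\to\infty$ and then the mesh, and any stated tolerance, tend to zero. Functions in the moment calculations are constant on cells, and $\|\cdot\|$ is the $L^2$ norm.

Consider the logarithm of a partition function of one or two replicas, possibly restricted by a condition on $A$ or $Q$. It is Lipschitz in the couplings. After averaging over them, it changes by $O(1)$ under a transposition in the bijection. Gaussian concentration and Azuma's inequality therefore show that deviations of size $\epsilon n$ from its mean have exponentially small probability, at a rate independent of the mesh. Its mean divided by $n$ is continuous in $T$, uniformly in $n$.

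We use concentration together with the Paley--Zygmund inequality. Suppose $0\le Y\le Z$, $\E Y\ge e^{na-o(n)}$ and $\E Y^2\le e^{2na+o(n)}$. Then $\ln Z\ge na-o(n)$ with probability $e^{-o(n)}$, and so $\E\ln Z\ge na-o(n)$.

To compute moments, let $\Psi$ be the disorder average of the weight of a tetrahedron. For $\hat Z$ and $\hat Z^2$ this is $\Psi_1=\E\psi_t$ and $\Psi_2=\E\,\psi_t\otimes\psi_t$ respectively. Define
\[
\Lambda(f)=\int\Psi\,f(X_1)f(X_2)f(X_3)f(X_4),
\]
where $X_j$ is a spin or a pair of spins.

Fix the number of sites in each cell. Let $f^2$ be the corresponding density, so that $f\ge0$ and $\|f\|=1$, and put $D=\int f^2\ln f^2$. These configurations have measure $V=e^{-ND+o(n)}$. If $U$ is their weight when only the up tetrahedra are kept, averaging over the bijection shows that they contribute $U^2/V$ to the moment. For any $g\ge0$ we have $U\le\Lambda(g)^n\exp(-N\int f^2\ln g)$. The choices $g=f$ and $g=f^2$ give
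\begin{equation}
\frac1{2n}\ln\frac{U^2}V\le\min\{\ln\Lambda(f),\ \ln\Lambda(f^2)-2D\}+o(1).
\label{upper}
\end{equation}
Only polynomially many occupation numbers need be considered.

Conversely, suppose that a random corner has density $f^2$ in the single-tetrahedron distribution proportional to $\Psi\prod_jf(X_j)$. By the law of large numbers, the bound with $g=f$ is then attained up to a factor $e^{o(n)}$, for some occupation numbers close to those of $f^2$. The moment is therefore at least $\Lambda(f)^{2n}e^{-o(n)}$. This remains true if sums over tetrahedra are required to be near their typical values in that distribution. Taking $f=1$ gives $\E\hat Z\ge e^{-o(n)}$.

Finally, for a function $f$ on the sphere let
\[
\Theta(f)^4=8\pi\int(f\sigma*f\sigma)^2\,d^3x .
\]
Foschi's sharp form of the Stein--Tomas inequality\cite{Foschi} states that $\Theta(f)\le\|f\|$, with equality for $f\ge0$ only if $f$ is constant. Christ and Shao\cite{CS} proved that nonnegative maximising sequences are precompact in $L^2$. Together these results give
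\begin{equation}
f\ge0,\quad\|f\|\le1,\quad\Theta(f)\to1\quad\Longrightarrow\quad\|f-1\|\to0 .
\label{stable}
\end{equation}
The Fourier transform of $G_K$ lies between $0$ and $1$, so H\"older's inequality in Fourier space gives
\begin{equation}
8\pi\int G_K(\mathbf L)\prod_jf_j(\vs_j)\le\prod_j\Theta(f_j).
\label{holder}
\end{equation}
Now $\psi_t\le e^{2\kappa_t}G_K/z^0$, where $z^0=\int G_K\,d\sigma^4\to1/8\pi$. Applying Eq.~(\ref{holder}) to each replica in turn, we obtain
\begin{equation}
\Lambda_2(f)\le\frac{\E e^{4\kappa_t}}{(8\pi z^0)^2}\,\Theta(b)^4,\qquad b(\vs)=\Theta(f(\vs,\cdot)).
\label{tensor}
\end{equation}
In the same way, $\Lambda_2$ is a bounded four-linear form on $L^2$, uniformly for large $K$ and bounded $v$.

\subsection{Local stability of the liquid}

Write $f=\sqrt{1-\epsilon^2}+\varphi$, with $\int\varphi=0$ and $\|\varphi\|=\epsilon$. Resolve $\varphi$ into spherical harmonics of degrees $\ell,\ell'$ in the two replicas. Rotational invariance gives
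\begin{align}
\Lambda_2(f)&=1-2\sum_{(\ell,\ell')\neq(0,0)}(1-\lambda_{\ell\ell'})\|\varphi_{\ell\ell'}\|^2+O(\epsilon^3),\label{hessian}\\
\lambda_{\ell\ell'}&=3\,\E\big[\langle P_\ell(c_1)\rangle_{\psi_t}\langle P_{\ell'}(c_1)\rangle_{\psi_t}\big].\nonumber
\end{align}
In the Bethe approximation the spin glass susceptibility diverges at $\lambda_{11}=1$, and the nematic susceptibility at $\lambda_{20}=1$. We show that all these eigenvalues are at most $0.999$ for $v\le3$ and large $K$, treating $K=\infty$ first.

\emph{A bound on $\zeta$.} The moment formula for the Dirichlet distribution of $p$ gives $\zeta=\sum_ja_j/(3/2)_j$. Here $a_j$ is the coefficient of $y^j$ in
\[
(1-\tfrac12|h|^2y^2-h_1h_2h_3y^3)^{-1/2}.
\]
This has nonnegative coefficients in $|h|^2$ and $h_1h_2h_3$. At fixed $|h|$, therefore, $\zeta$ is largest for $h=\beta(2,-1,-1)/3$ with $\beta>0$.

Along this ray put $\eta(\beta)=\langle p_1\rangle_h-\frac13=d\ln\zeta/d\beta$. Integration by parts in $u_1$ gives
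\[
\tfrac32\eta=\beta\langle p_1(1-p_1)\rangle_h\le\beta(\tfrac14-\eta').
\]
Hence $\eta\le\beta/10$ and $\ln\zeta\le\beta^2/20$, a known bound for the beta distribution.\cite{MA} It follows that $\zeta(h)\le e^{3|h|^2/40}$ for all $h$.

\emph{One replica.} Use Eq.~(\ref{gauss}) with $\theta=3v/20$, and put $\tau=v/[2(1+\theta)]$. The mean density of $u$ satisfies
\[
\E\frac{e^{h\cdot p}}{\zeta}\ge\frac{e^{\tau\xi}}{1+\theta}\ge M\big[1+\tau(\xi-\tfrac4{15})\big],\qquad M=\frac{e^{4\tau/15}}{1+\theta}.
\]
The difference between the two ends is nonnegative and has mass $1-M$. So $m_\ell=\E\langle P_\ell(c_1)\rangle_h$ obeys
\[
|m_\ell|\le1-M+M\Big[\frac1{2\ell+1}+\tau\,|{\rm Cov}_0(\xi,P_\ell)|\Big].
\]
For $v\le3$ we have $\tau\le30/29$ and $M\ge\frac{20}{29}e^{8/29}>0.9087$.

For $\ell=2$, the identity $\sum_kP_2(c_k)=6\xi-1$ shows that the covariance is $2\,{\rm Var}_0\,\xi=32/525$. The bracket is then below $0.2631$.

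For $\ell\ge3$, recall that $P_\ell^2$ is a convex combination of even Legendre polynomials, with weight $1/(2\ell+1)$ on $P_0$. By Eq.~(\ref{clean}), $\langle P_\ell^2\rangle_0\le11/35$. The Cauchy--Schwarz inequality then puts the bracket below $0.245$. Thus
\begin{equation}
m_1=-\tfrac13,\qquad|m_\ell|\le0.331\quad(\ell\ge2),
\label{mell}
\end{equation}
and $\lambda_{\ell0}\le0.993$.

\emph{Two replicas.} We first show that ${\rm Var}_h(e\cdot p)\le\frac13$ for every unit vector $e$. Draw $u$ and $u'$ independently from $\langle\cdot\rangle_h$ and condition on the great circle through them. Let $\alpha_\pm$ be the sum and difference of their angles on this circle. With a suitable origin, these have density proportional to
\[
|\sin\alpha_-|\,e^{a\cos\alpha_+\cos\alpha_-}
\]
for some real $a$. The quadratic form $e\cdot p$ varies by at most $\sqrt2$, so for some $\alpha_0$
\[
\tfrac12(e\cdot p-e\cdot p')^2\le\sin^2\alpha_-\,\sin^2(\alpha_+-\alpha_0).
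\]
Expand the exponential in the density. Odd powers do not contribute. In the distribution given by the power $2j$, the mean of the right side is at most $\frac2{2j+3}\cdot\frac{2j+1}{2j+2}\le\frac13$, which proves the claim.

The gradient of $\langle g\rangle_h$ with respect to $h$ is ${\rm Cov}_h(g,p)$. The Gaussian Poincar\'e inequality therefore bounds the disorder variance of $\langle g\rangle_h$ by $(v/3)\,\E\,{\rm Var}_h\,g$. For $v\le3$ this gives
\[
2\,\E\langle g\rangle_h^2\le\E\langle g^2\rangle_h+(\E\langle g\rangle_h)^2 .
\]
Take $g=P_\ell(c_1)$, and use Eq.~(\ref{mell}) and the expansion of $P_\ell^2$. We find
\[
\lambda_{\ell\ell}\le\tfrac32\big(\tfrac13+\tfrac23\cdot0.331+\tfrac19\big)<0.998 .
\]
The remaining eigenvalues satisfy $\lambda_{\ell\ell'}^2\le\lambda_{\ell\ell}\lambda_{\ell'\ell'}$.

\emph{Finite $K$.} The unnormalised density of $(\vs_1,\vs_2)$ under $W_t$ converges pointwise as $K\to\infty$. It is dominated by $e^{2\kappa_t}/(8\pi|\vs_1+\vs_2|)$, because $1/|\mathbf x|$ is superharmonic. The distribution therefore converges in total variation. The eigenvalues converge uniformly in $\ell,\ell'$ and, by equicontinuity, in $v\le3$.

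From Eq.~(\ref{hessian}) there are now constants $K_0,\epsilon_0,c_0$ such that
\[
\Lambda_2(f)\le1-c_0\|f-1\|^2\quad\text{for}\quad\|f-1\|\le\epsilon_0,\ K\ge K_0,\ v\le3 .
\]
Let $\hat Z_2(\cdot)$ denote the restricted part of $\hat Z^2$. For fixed $J/\Delta$, there are $\delta,c_*>0$ such that throughout this temperature range
\begin{equation}
\frac1{2n}\ln\E\hat Z_2(\delta'\le Q\le\delta)\le-c_*\delta'^2+o(1)\qquad(0\le\delta'<\delta).
\label{barrier}
\end{equation}
For $\|f-1\|\le\epsilon_0$ this follows from the first bound in Eq.~(\ref{upper}), since $Q=O(\|f-1\|)$. Otherwise use the second bound. We have $D\ge\|f-1\|^2>\epsilon_0^2$, while $\ln\Lambda_2(f^2)\le\epsilon_0^2$ for small $\delta$, because $\Psi_2$ is Lipschitz and $\Lambda_2(1)=1$.

\subsection{Global stability for small $\Delta/T$}
\label{global}

Call a temperature \emph{regular} if
\[
\phi_n\to0\qquad\text{and}\qquad\limsup n^{-1}\E\ln\hat Z_2(Q\ge\delta)<0 .
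\]
By Eq.~(\ref{barrier}) and concentration, $Q\to0$ at a regular temperature.

Suppose that $\Theta(b)\to1$ in Eq.~(\ref{tensor}), and put $a(\vs)=\|f(\vs,\cdot)\|$. Since $0\le b\le a$ and $\|a\|=1$, Eq.~(\ref{stable}) shows that $b$ and $a$ both tend to $1$ in $L^2$. A second application of Eq.~(\ref{stable}), to $f(\vs,\cdot)/a(\vs)$, then gives $f\to1$. So $\Theta(b)$ is bounded away from $1$ when $\|f-1\|\ge\epsilon_0$.

The prefactor in Eq.~(\ref{tensor}) tends to $1$ as $K\to\infty$ and $v\to0$. Hence, after increasing $K_0$, there is $C_+$ such that $\Lambda_2(f)$ is uniformly below $1$ for these $f$ whenever $C_+\Delta\le T\le J/K_0$. In that range Eq.~(\ref{barrier}) holds with no upper restriction on $Q$. Since $\E\hat Z\ge e^{-o(n)}$, the second moment argument of Sec.~\ref{moments} shows that all these temperatures are regular.

\section{Collinear States}
\label{collinear}

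\subsection{A bound on the free energy}

Let $(w_1,w_2,w_3)$ be a probability vector that depends on the couplings of a tetrahedron. Assume that its distribution is symmetric under permutations and that
\[
\Pi\equiv\E\sum_kw_k^2\le\tfrac12 .
\]
We show that, for any $\epsilon>0$ and all $K$ above a value depending only on $\epsilon$,
\begin{equation}
\liminf\frac{\E\ln Z}{2n}\ge\ln\frac3{32\pi}+\E\sum_kw_k(h_k-\ln3w_k)-\epsilon(1+\E\kappa_t).
\label{trial}
\end{equation}
The constant differs from that in Eq.~(\ref{liquid}) by $\ln\frac34$. The same ratio appears in the work of Christ and Shao,\cite{CS} as the loss from concentrating a function at two antipodal points.

Write $\vs_i=s_i\mathbf n_i$, where $s_i=\pm1$ and $\mathbf n_i$ lies in a small polar cap. Require two signs of each kind on every tetrahedron, and call the pattern $k$ if $s_1=s_{k+1}$. For a small enough cap, the disorder factor is at least $e^{h_k-\epsilon\kappa_t}$.

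Let $\gamma$ be the maximum, over $f\ge0$ supported on the cap with $\|f\|=1$, of
\[
\int G_K(\mathbf n_1+\mathbf n_2-\mathbf n_3-\mathbf n_4)\prod_jf(\mathbf n_j).
\]
By H\"older's inequality in Fourier space, the same integral with four different nonnegative functions is at most $\gamma\prod_j\|f_j\|$. Applying this to each replica in turn gives the two-replica bound with $\gamma^2$. This use of multiplicative norms follows Ref.~\onlinecite{GSV}.

To bound $\gamma$ below, take $f\propto e^{\beta S^z}$ on the whole sphere, with $\|f\|=1$. Then
\[
(f\sigma*f\sigma)^2=(f^2\sigma*f^2\sigma)(\sigma*\sigma),
\]
and $\sigma*\sigma\ge1/16\pi$ on its support. At $K=\infty$ the integral is thus at least $1/16\pi$. For large $\beta$, cutting $f$ off at the cap changes it little in $L^2$, and so changes the integral little by Eq.~(\ref{holder}). Hence $\gamma$ exceeds any number below $1/16\pi$ for large $K$ and fine mesh.

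Now let $Y$ be the partition function in which pattern $k$ has weight $3w_kG_K$ and all other configurations have weight zero. Place the maximiser, divided by $\sqrt2$, on each of the two caps. The stationarity condition for the maximiser is the hypothesis of the lower bound in Sec.~\ref{moments}. There are six sign configurations, so $\E Y\ge(3\gamma/2)^{2n}e^{-o(n)}$.

For the second moment, let $a_{ss'}$ be the norms of $f$ on the four products of caps. Put $x=a_{++}a_{--}$ and $y=a_{+-}a_{-+}$, so that $x+y\le\frac12$. Of the $36$ pairs of sign configurations, six are equal, six are opposite and $24$ have different $k$. Therefore
\[
\Lambda_2(f)\le18\gamma^2\big[\Pi(x^2+y^2)+2(1-\Pi)xy\big]\le9\gamma^2(x+y)^2\le(3\gamma/2)^2 ,
\]
which matches the first moment.

Finally, restrict $Y$ to configurations in which $\sum_t(h_k-\ln3w_k-\epsilon\kappa_t)$ is typical, with pattern $k$ drawn with probability $w_k$. This preserves the first moment and reduces the second. Restoring the true weights gives Eq.~(\ref{trial}).

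\subsection{Gaussian disorder}

Put $g_k=h_k/\sqrt v$ and take $w_k\propto e^{\sqrt y\,g_k}$, with $y$ a parameter. Let $F(y)=\E\ln\frac13\sum_ke^{\sqrt y\,g_k}$. Gaussian integration by parts gives
\[
F'=\tfrac12(1-\Pi),\qquad\E\,w\cdot g=\sqrt y\,(1-\Pi).
\]
Also $\Pi$ increases with $y$, by convexity of $s\mapsto\ln\sum_ke^{sg_k}$.

We check that $y=9/8$ is allowed. We have $1-\Pi=6\,\E\Sigma^{-2}$, where $\Sigma=e^a+e^{-a}+e^b$ and $a,b$ are independent Gaussians of variances $9/16$ and $27/16$. Put $\chi=a^2/3+2b^2/27+b/3$. H\"older's inequality and two Gaussian integrals give
\[
\E\Sigma^{-2}\ge\frac{(\E e^{-2\chi})^3}{(\E\,\Sigma e^{-3\chi})^2}
=\frac{(8/21)^{3/2}\,e^{3/4}\,(119/32)}{(1+2e^{9/68+27/56})^2}>0.0838>\frac1{12}.
\]
So $\Pi\le\frac12$ for $y\le9/8$.

Next, let $e_2$ and $e_3$ be the elementary symmetric polynomials in $w$. The matrix ${\rm diag}(w)-ww^{\rm T}$ has squared Frobenius norm $4e_2^2-6e_3$. This is at most $\frac14$, since $e_2\le\frac13$ and, by Schur's inequality, $9e_3\ge\max(0,4e_2-1)$. The Poincar\'e inequality then gives $\Pi\le\frac13+\frac y4$.

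Thus $F'\ge\max(\frac13-\frac y8,\frac14)$ for $y\le9/8$, and $F(9/8)\ge\frac9{32}+\frac1{36}$. With $y=9/8$ and $v\ge y$ we obtain
\begin{equation}
\E\sum_kw_k(h_k-\ln3w_k)=F(y)+(\sqrt v-\sqrt y)\,\E\,w\cdot g\ge\tfrac38\sqrt{2v}-\tfrac{73}{288}.
\label{gain}
\end{equation}

For the liquid, Jensen's inequality and Eq.~(\ref{gauss}) give, for any $\theta>0$,
\[
\E\ln\zeta\le\theta-\ln(1+\theta)+\ln\langle e^{\tau\xi}\rangle_0,\qquad\tau=\frac v{2(1+\theta)} .
\]
Since $\xi\le\frac23$, Eq.~(\ref{clean}) gives
\[
\langle e^{\tau\xi}\rangle_0\le1+\tfrac4{15}\tau+\tfrac8{35}\big(e^{2\tau/3}-1-\tfrac23\tau\big).
\]
Evaluating these expressions, we find
\begin{center}
\begin{tabular}{c|c|c|c}
$\ v\ $&$\ \theta\ $&\ right side of Eq.~(\ref{gain})\ &$\ \ln\frac43+\E\ln\zeta\ $\\ \hline
$3$&$1/3$&$>0.6650$&$<0.6583$\\
$8$&$1$&$>1.2465$&$<1.2190$
\end{tabular}
\end{center}
The third column is linear in $\sqrt v$ and $\E\ln\zeta$ is convex in $\sqrt v$. The difference therefore exceeds $0.0067$ throughout $3\le v\le8$. By Eqs.~(\ref{liquid}) and (\ref{trial}), $\liminf\phi_n\ge0.006$ in this range for large $J/\Delta$.

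By the second bound in Eq.~(\ref{upper}), configurations with small $A$ contribute at most $e^{2n(0.003)}$ to $\E\hat Z$, because $\Psi_1$ is Lipschitz and $\Lambda_1(1)=1$. Their Boltzmann probability is thus exponentially small. This proves (iii).

\section{Nature of the Transition}
\label{transition}

The remaining step is to show that the regular temperatures form an open set. We use planting and a truncated second moment, as in studies of random constraint satisfaction.\cite{Bapst}

Let $T_1$ be regular and put $X=\ln\hat Z_2(Q\ge\delta)$, evaluated at $T_1$. Then $\E X\le-4\eta n$ for some $\eta>0$ and all large $n$. For $T$ close to $T_1$, the same quantity evaluated at $T$ differs from $X$ by less than $\eta n$. This can fail only if $\sum_t\kappa_t$ exceeds a large multiple of $n$, an exponentially unlikely event that we exclude. So the second condition for regularity persists, and Eq.~(\ref{barrier}) gives $\limsup\phi_n\le0$. We need the opposite inequality.

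Let $Y$ be the part of $\hat Z$ in which the cell occupation numbers are within a small tolerance of uniform. Define a planted ensemble $\PP_T$ as follows. Each tetrahedron draws its couplings, and then draws four spins of its own from $\psi_t$. Up and down corners whose spins lie in the same cell are joined uniformly at random as far as possible, and any leftover corners are joined at random.

Let $\mathcal M$ be the event that there are no leftovers and that the occupation numbers are allowed in $Y$. The counting in Sec.~\ref{moments} shows that, for any event $\mathcal E$ concerning the network and couplings,
\begin{equation}
\E[Y1_{\mathcal E}]=e^{o(n)}\,\PP_T(\mathcal E\cap\mathcal M),\qquad\PP_T(\mathcal M)=e^{-o(n)} .
\label{plant}
\end{equation}

A change in the spins of one tetrahedron can be accommodated by $O(1)$ transpositions in the joining. Given the spins, the couplings on different tetrahedra are independent, with uniformly Gaussian tails. Revealing the spins, the joining and the couplings in turn, martingale concentration shows that $X$ is exponentially concentrated under $\PP_T$ about its mean $x_n(T)$. Moreover, $\psi_t$ is continuous in $T$ in total variation. Ensembles at nearby temperatures can therefore be coupled to differ on a small fraction of tetrahedra. So $x_n(T)/n$ is continuous in $T$, uniformly in $n$ and in the mesh.

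At $T_1$, a typical sample of the original ensemble has $Y\ge e^{-o(n)}$ and $X\le-3\eta n$. By Eq.~(\ref{plant}), $\PP_{T_1}(X\le-3\eta n)\ge e^{-o(n)}$. Concentration then forces $x_n(T_1)\le-3\eta n+o(n)$.

For nearby $T$, the event $\mathcal E=\{X\le-2\eta n\}$ thus fails with exponentially small $\PP_T$ probability. Hence $\E[Y1_{\mathcal E}]=e^{o(n)}$. On $\mathcal E$ we have $Y^2\le\hat Z_2(Q\le\delta)+1$, and by Eq.~(\ref{barrier}) the mean of the right side is at most $e^{o(n)}$. The second moment argument gives $\liminf\phi_n\ge0$, so $T$ is regular.

Define $T^*$ as the infimum of those $T$ for which all of $[T,J/K_0]$ is regular. Section \ref{global} gives $T^*\le C_+\Delta$. Part (iii) and continuity give $T^*>\sqrt{8/3}\,\Delta$. This proves (i).

At $T^*$, continuity gives $\phi_n\to0$ and $I(Q\le\delta')=0$, and Eq.~(\ref{barrier}) gives the barrier. If $I(Q\ge\delta)$ were negative, $T^*$ would be regular, and so would slightly lower temperatures. That contradicts the definition of $T^*$, and (ii) follows.

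\section{Spin Freezing}
\label{freezing}

Suppose that (iv) is false. Then there is a sequence of systems with $J/\Delta\to\infty$, $T/\Delta\to0$ and $\E q\to0$, in which $n$ may be taken as large as we wish at each step. We show that such systems would have negative entropy.

\subsection{Shapes at low temperature}

Three properties hold along the sequence, with averages taken also over tetrahedra.

First, the tetrahedra close. By Eqs.~(\ref{upper}), (\ref{holder}) and (\ref{trial}), $\E\ln Z/2n=O(1+\sqrt v)$ at both $K$ and $K/2$. Comparing the two by Jensen's inequality gives $\E\langle|\mathbf L|^2\rangle=O((1+\sqrt v)/K)\to0$.

Second, their shapes freeze. Gaussian integration by parts in $\delta J_{ij}$ bounds the mean thermal variance of $\vs_i\cdot\vs_j$ by $T/\Delta$.

Third, a positive fraction have $\max_kp_k>\frac12$ in the limit. At fixed $K$, $\E\ln Z/2n$ is convex in $\sqrt v$, and at $v=0$ it is at most $-\ln8\pi+o(1)$. Equations (\ref{trial}) and (\ref{gain}) then show that its derivative, which approaches $\E\langle g\cdot p\rangle$, is asymptotically at least $3\sqrt2/8>0.53$. If $\max_kp_k\le\frac12$ almost surely, this mean would be at most $\frac12\E\max_kg_k=3/(4\sqrt\pi)<0.43$, since the median of the $g_k$ has mean zero.

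\subsection{An entropy inequality}

Colour the sites with finitely many colours. The expected number of colourings with given empirical distributions on up tetrahedra, down tetrahedra and sites is at most
\[
\exp[nH_{\rm up}+nH_{\rm down}-4nH_{\rm site}+O(\ln n)],
\]
where $H$ denotes Shannon entropy. By concavity of $H$, with probability tending to one every colouring satisfies
\begin{equation}
H(\text{tetrahedron})\ge\frac12\sum_{j=1}^4H(\text{corner }j)-o(1).
\label{entropy}
\end{equation}
This is the entropy inequality for typical processes on random regular graphs.\cite{BS} We apply it to many replicas at once, a device also used in Ref.~\onlinecite{multi}.

Take replicas $0,1,2,\ldots$, and let $\mu$ be the empirical distribution, over tetrahedra, of their joint configuration. Pass to a subsequence along which the random measure $\mu$ converges in law. The limiting law is invariant under permuting replicas and under rotating any one of them.

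Let $\rho$ be the conditional distribution under $\mu$ of replica $0$, given all the others. By the first two properties above, $\rho$ is supported on closed tetrahedra of a single shape $p$. By the third, $\max_kp_k>\frac12$ with positive probability.

The four marginals $\nu_j$ of $\rho$ are even under $\vs\to-\vs$. To see this, note that the expansion of $\sinh(\vs\cdot\vs')$ contains every odd spherical harmonic $Y_\alpha$ with a positive coefficient $b_\alpha$. For numbers $|a_i|\le1$ that depend only on the other replicas, the Cauchy--Schwarz inequality gives
\[
\sum_\alpha b_\alpha\Big\langle\Big(\frac1N\sum_ia_iY_\alpha(\vs_i)\Big)^2\Big\rangle\le\sqrt q .
\]
All odd conditional moments therefore vanish in the limit.

Partition the sphere by projecting onto it the dyadic squares of side $2^{-m}$ on the faces of a cube. By rotational invariance, cell boundaries almost surely carry no mass. Let $H_m$ be the entropy under $\rho$ of the spins so discretised, and set
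\[
\mathcal F_m=H_m(\vs_1,\vs_2,\vs_3,\vs_4)-\frac12\sum_jH_m(\vs_j).
\]

Apply Eq.~(\ref{entropy}) to colours that record finitely many replicas on a fine mesh, and $r$ further replicas at level $m$. Expand both sides by the chain rule. On the left, condition each of the $r$ terms only on the finely recorded replicas. On the right, condition each term on all other replicas. Both steps preserve the inequality. Take expectations, divide by $r$ and let $r\to\infty$. Then increase the number and resolution of the finely recorded replicas. Martingale convergence gives
\begin{equation}
\E\mathcal F_m\ge0\qquad\text{for every }m.
\label{positive}
\end{equation}

\subsection{Rigid tetrahedra}

We now show that $\mathcal F_m$ is bounded above by a constant, that $\limsup\mathcal F_m\le0$, and that the last inequality is strict if $\max_kp_k>\frac12$. By Fatou's lemma these statements contradict Eq.~(\ref{positive}).

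For each of the three pairs of opposite bonds,
\begin{equation}
\mathcal F_m=\frac12\sum_{ij}\big[H_m(\text{all}\,|\,\vs_i,\vs_j)-I^m_{ij}\big].
\label{pairs}
\end{equation}
The sum is over the two bonds, and $I^m_{ij}$ is the mutual information of the discretised spins. It increases to the full mutual information $I_{ij}$.

At fixed shape, two non-collinear spins determine the others up to reflection in their plane. Their conditional entropy in Eq.~(\ref{pairs}) is therefore bounded in $m$. If we choose the bonds with the largest $|\vs_i\times\vs_j|$, the cells of $\vs_i$ and $\vs_j$ locate each other spin to within $O(2^{-m})$ of one of two points, uniformly in the shape. This proves the uniform bound on $\mathcal F_m$.

If the fixed value $c$ of $\vs_i\cdot\vs_j$ is non-zero, evenness of the marginals gives
\begin{equation}
I_{ij}\ge-\ln(\nu_i\otimes\nu_j)(\vs_i\cdot\vs_j=c)\ge\ln2 .
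\label{info}
\end{equation}
When $\max_kp_k>\frac12$, none of the $c_k$ is zero.

Suppose first that the shape is coplanar or collinear. After relabelling, $\vs_2=-\vs_1$ and $\vs_4=-\vs_3$, so $\mathcal F_m=-I^m_{13}$. The claims follow from Eq.~(\ref{info}).

Suppose next that it is not coplanar. If some $I_{ij}$ is infinite, then $\mathcal F_m\to-\infty$. Otherwise the distribution of each pair is absolutely continuous with respect to $\nu_i\otimes\nu_j$. A measure without atoms gives positive mass to at most countably many circles, so a product of two such measures gives no mass to the event $\vs_i\cdot\vs_j=c$. Almost surely, then, one spin of every pair sits at an atom of its marginal. At least two spins do so, and $\rho$ is purely atomic.

The conditional distributions in Eq.~(\ref{pairs}) have boundedly many values and converge at each atom. Their entropies therefore converge to $H(\text{all}\,|\,\vs_i,\vs_j)\le\ln2$. Since $\sum_kc_k=-1$, we can choose bonds with $c\ne0$, and Eq.~(\ref{info}) gives $\lim\mathcal F_m\le0$.

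Suppose finally that this limit is zero and that $\max_kp_k>\frac12$. Then both estimates are equalities on all six bonds, which has two consequences.
\begin{itemize}
\item[(a)] Reflecting an atom of $\rho$ in the plane of any two of its spins gives another atom.
\item[(b)] All atoms $\mathbf x$ of $\nu_1$ and $\mathbf y$ of $\nu_2$ satisfy $|\mathbf x\cdot\mathbf y|=|c_1|$.
\end{itemize}
Fix an atom with $\vs_1=\mathbf x$. Reflection in the plane of $\vs_2$ and $\vs_3$ produces an atom $\mathbf x'\ne\pm\mathbf x$ of $\nu_1$. By (b), applied to $\mathbf x$ and $\mathbf x'$, at most four values of $\vs_2$ can accompany $\vs_1=\mathbf x$.

By (a), the orbit of our atom under the group generated by the three reflections that fix $\mathbf x$ consists of atoms. This group therefore contains $j\le4$ rotations about $\mathbf x$. The three angles between the components of $\vs_2,\vs_3,\vs_4$ transverse to $\mathbf x$ must then be multiples of $\pi/j$.

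These components sum to zero and have scalar products $-4p_kp_l<0$. The angles thus lie strictly between $\pi/2$ and $\pi$, and they add to $2\pi$. The only possibility is that all equal $2\pi/3$, which gives $p_k=\frac13$. This contradiction completes the proof of (iv).

\section{Dilute Impurities}
\label{dilute}

Reference \onlinecite{ACSS} also considers isolated defect tetrahedra, and expects a paramagnet as $T\to0$ when their density is low. On the random network this expectation fails.

Let each tetrahedron be defective with probability $x\le\frac14$. On a defect, let one randomly chosen pair of opposite bonds be weakened by $\delta J$. Then $h_k=h_0\equiv4\delta J/T$ for that pair, and all other $h_k$ vanish. The derivation of Eq.~(\ref{trial}) applies unchanged to this bounded disorder.

Take $w_k=1$ for the weakened pair on each defect, and $w=(\frac13,\frac13,\frac13)$ elsewhere. Then $\Pi=x+(1-x)/3\le\frac12$. On a defect, $\zeta=\int_0^1e^{h_0u^2}du\le e^{h_0}/h_0$. As $J\to\infty$ we therefore obtain
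\[
\liminf\phi_n\ge\ln\tfrac34+x\ln(h_0/3)-o(1).
\]
By the argument for (iii), the spin distribution is anisotropic whenever
\begin{equation}
T<\tfrac43\,\delta J\,(3/4)^{1/x}
\end{equation}
and $J$ is sufficiently large. Any density $0<x\le\frac14$ thus produces long-range orientational order.

\section{Conclusions}
\label{conclusions}

On a random network of tetrahedra, weak exchange disorder makes the Heisenberg spin liquid end, and the spins freeze, at temperatures proportional to $\Delta$. The liquid ends discontinuously, above $1.63\,\Delta$, while every Bethe susceptibility is still finite. At the temperature $1.15\,\Delta$ where replica theory places a continuous transition, the distribution of spin directions is already anisotropic.

Several questions remain open. We have not determined the constants $R$ and $C_\pm$. The states that defeat the liquid in our bound are collinear, and we expect a single transition into a collinear glass. However, we have not proved that the equilibrium state is collinear, or that freezing begins at $T^*$. Part (iv) shows that time reversal symmetry is broken, but does not identify which odd multipole freezes.

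The theorem concerns the random network, and we make no claim of proof for the pyrochlore lattice. It also does not conflict with existing simulations,\cite{ACSS,Tam} for which $J/T$ is only about $11$ at $T=1.63\,\Delta$. Heuristically, caps of radius $\epsilon$ acquire their full weight only when $(J/T)\epsilon^4\gg1$, so the weak disorder limit is approached slowly. Simulations at much smaller $\Delta/J$, near $T\approx2\Delta$, would test whether the discontinuous transition survives in three dimensions.

\end{document}
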